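# A short proof of Kuroda's criterion for stable co-tameness

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Kuroda determined which polynomial automorphisms over an algebra over an infinite field are stably co-tame, and extended his criterion to finite fields under a degree condition. We give a short, self-contained proof of these results at full strength. Necessity follows from the chain rule. Sufficiency follows from reading off one coefficient of an affine substitution with variable parameters. The Jung–van der Kulk theorem, which the original proof uses, is not needed. The argument also covers local rings of mixed characteristic with infinite residue field.

## 1. The theorem

Let $R$ be a nonzero commutative ring of characteristic $p$, and let $n\ge2$. Write
$$R[x]=R[x_1,\dots,x_n],\qquad R[\hat x]=R[x_2,\dots,x_n].$$
Let $\mathrm{GA}_n(R)$ be the group of $R$-algebra automorphisms of $R[x]$, and let $\mathrm{Aff}_n(R)$ be its affine subgroup. For $m\ge n$, we embed $\mathrm{GA}_n(R)$ in $\mathrm{GA}_m(R)$ by fixing the new variables.

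For $h\in R[\hat x]$, let $\epsilon(h)$ send $x_1$ to $x_1+h$ and fix the other variables. These maps and $\mathrm{Aff}_n(R)$ generate the tame subgroup. An automorphism $\phi\in\mathrm{GA}_n(R)$ is **stably co-tame** if $\langle\mathrm{Aff}_{n+1}(R),\phi\rangle$ contains the tame subgroup, or equivalently, contains every $\epsilon(h)$.

### Good terms

Suppose $p$ is zero or a prime. Kuroda [K] calls a term $cx^\gamma=cx_1^{\gamma_1}\cdots x_n^{\gamma_n}$ **good** in five cases:

- (I) $p=0$ and $\gamma_1+\dots+\gamma_n\ge2$.
- (II) $p\ge2$ and at least two entries of $\gamma$ are $1$ modulo $p$.
- (III) $p\ge3$ and some entry is neither $0$ nor $1$ modulo $p$.
- (IV) $n=p=2$ and the two entries are $1$ and $2$ modulo $4$, in either order.
- (V) $n=p=2$ and some entry is $3$ modulo $4$.

Let $I_\phi$ be the ideal generated by the coefficients of the good terms of $\phi(x_1),\dots,\phi(x_n)$.

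Now suppose $R$ is an algebra over a field $k$. A polynomial $f$ satisfies the **degree condition** if its separable degree in each variable is at most $\#k-2$. This means that, for each $a$, it is a polynomial of degree at most $\#k-2$ in $x_a^{d_a}$, where $d_a\ge 1$ is some power of $p$ (and $d_a=1$ if $p=0$). The condition is automatic when $k$ is infinite.

Let $J_\phi$ be the ideal generated by the coefficients of the good terms of all $f\in\sum_aR\phi(x_a)+\sum_aRx_a$ that satisfy the degree condition.

The following statement comprises all the main results of [K], namely Theorems 2.1–2.3 and Corollary 2.4.

**Theorem (Kuroda).** *Let $\phi\in\mathrm{GA}_n(R)$.*

**(1)** *If $p$ is zero or a prime and $I_\phi\ne R$, then $\phi$ is not stably co-tame.*

**(2)** *If $R$ is a $k$-algebra and $J_\phi=R$, then $\phi$ is stably co-tame. Consequently, if all $\phi(x_a)$ satisfy the degree condition, and in particular if $k$ is infinite, then*
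$$\phi\text{ is stably co-tame}\iff I_\phi=R.$$

**(3)** *For arbitrary $R$, let $M_\phi$ be the $R$-span of $1$, the $x_a$, and the $\eta(\phi(x_a))$ with $\eta\in\mathrm{Aff}_n(R)$. Then $\phi$ is stably co-tame in each of these cases:*

- *(a) $M_\phi$ contains $x_ix_j$ for some $i\ne j$.*
- *(b) $2\in R^*$ and $M_\phi$ contains some $x_i^2$.*
- *(c) $n=p=2$ and $M_\phi$ contains $x_1^2x_2$ or $x_1x_2^2$.*
- *(d) $n=p=2$, $M_\phi$ contains $x_1^3$ or $x_2^3$, and $\xi,\xi+1\in R^*$ for some $\xi$.*

### Previous work

Over a field of characteristic zero and for $n\ge3$, Derksen showed that $\epsilon(x_2^2)$ and the affine group generate the tame group [vdE, Theorem 5.2.1]. Bodnarchuk extended this to larger classes of automorphisms. Edo and Lewis [EL, §2.1] give short proofs of his results from Derksen's theorem, and note that they settle stable co-tameness over fields of characteristic zero. For the full theorem, which includes positive characteristic and coefficient rings with nilpotents, the only earlier proof I know is Kuroda's.

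### What is new

The starting point is that (I)–(V) amount to a single condition on first derivatives (§2). This leads to three simplifications.

- **Necessity.** Kuroda constructs graded modules of polynomials, checks closure under composition, and proves closure under inversion by a minimal-degree argument [K, §4]. We replace all three steps by the chain rule.
- **Sufficiency.** Kuroda extracts a monomial, translates it, extracts again, and converts the result according to its type [K, §5 and Lemma 3.2]. We use one coefficient formula for all five types.
- **The case $n=p=2$.** Kuroda uses the Jung–van der Kulk theorem to show that coefficients of type (II) are nilpotent [K, Lemma 4.4]. We need only that the squares of generators of the unit ideal again generate it.

The conjugation and multiplication identities in Lemma 2 are versions of (A) and (B) in [K, §3], and interpolation is also used in [K, Lemma 5.1]. The chain-rule argument extends the one that Edo and Kuroda [EK, §1.C] use for automorphisms with constant Jacobian matrix. No result of these papers is assumed below.

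Section 5 gives two additions. It extends the criterion to certain rings that contain no field, and it settles the example left undecided in [K, §6.3].

## 2. One condition in place of five

Put
$$q=4\ \text{ if }n=p=2,\qquad q=p\ \text{ otherwise.}$$
Congruence modulo $0$ means equality. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb Z^n$. We claim that $cx^\gamma$ is good if and only if there are indices $i,j$, possibly equal, such that
$$p\nmid\gamma_i\quad\text{and}\quad q\nmid\delta_j,\qquad\text{where }\delta=\gamma-e_i. \tag{G}$$
Over a field of characteristic $p$, this says that *some derivative $\partial_ix^\gamma=\gamma_ix^\delta$ is not a polynomial in $x_1^q,\dots,x_n^q$.*

Indeed, since $p\mid q$, condition (G) fails exactly when $\gamma\equiv0\pmod p$ or $\gamma\equiv e_i\pmod q$ for some $i$. For $p=0$, this is the negation of (I). For $q=p>0$, it is the negation of "(II) or (III)". For $n=p=2$, the failure of (II) means that at most one entry is odd. If exactly one is odd, the failure of (IV) and (V) then means that this entry is $1$ and the other is $0$ modulo $4$. This proves the claim.

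## 3. Necessity

In the next lemma, $p$ is only the parameter in the definition of "good" and of $q$.

**Lemma 1.** *Let $\mathfrak m$ be a maximal ideal of $R$, let $K=R/\mathfrak m$, and let $p$ be either $0$ or $\operatorname{char}K$. Suppose that all good terms of all $\phi(x_a)$ have coefficients in $\mathfrak m$. Then, for every $m\ge n$, the group $\langle\mathrm{Aff}_m(R),\phi\rangle$ omits some $\epsilon(h)$ with $h\in R[\hat x]$.*

*Proof.* Put $B=K[x_1^q,\dots,x_m^q]$, so that $B=K$ if $q=0$. The $q$-th power of every polynomial over $K$ lies in $B$. Hence every element of $\mathrm{GA}_m(K)$ maps $B$ into $B$.

Write $D\psi=(\partial_b\psi(x_a))_{a,b}$ for the Jacobian matrix. The chain rule gives
$$D(\psi\chi)=\psi(D\chi)\,D\psi,\qquad D(\psi^{-1})=\psi^{-1}\big((D\psi)^{-1}\big).$$
Therefore
$$H=\{\psi\in\mathrm{GA}_m(K): D\psi\in\mathrm{GL}_m(B)\}$$
is a group, and it contains $\mathrm{Aff}_m(K)$.

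The group $H$ also contains the reduction $\bar\phi$ of $\phi$. The entries of $D\bar\phi$ lie in $B$ by §2, and its determinant is a unit of $K[x_1,\dots,x_m]$, hence lies in $K^*$. So every element of $\langle\mathrm{Aff}_m(R),\phi\rangle$ reduces into $H$.

It remains to find $h$ whose reduction satisfies $\partial_2h\notin B$. If $n\ge3$, take $h=x_2x_3$ and note that $q\ne1$. If $n=2$, take $h=x_2^2+x_2^3$. Its derivative $2x_2+3x_2^2$ is nonzero, and it lies outside $B$ because $q\notin\{1,2\}$. ∎

**Proof of Theorem (1).** Apply Lemma 1 to a maximal ideal containing $I_\phi$. ∎

## 4. Sufficiency

For any $R$, put
$$\Gamma=\langle\mathrm{Aff}_{n+1}(R),\phi\rangle,\qquad G=\Gamma\cap\mathrm{GA}_n(R),\qquad M=\sum_{\psi\in G}R\,\psi(x_1).$$
The $R$-module $M$ is stable under $G$, and $G$ contains $\mathrm{Aff}_n(R)$ and $\phi$. Thus $M$ contains $1=(x_1+1)-x_1$, every $x_a$, and every $\phi(x_a)$. In particular, $M_\phi\subseteq M$.

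Let $C$ be the set of $c\in R$ such that
$$cx_1x_2\in M,\qquad\text{or}\qquad n=2\ \text{ and }\ cx_1x_2^2\in M.$$

**Lemma 2.** *If $C$ generates the unit ideal, then $\phi$ is stably co-tame.*

*Proof.* For $f\in R[x]$, let $\tau(f)$ add $f$ to $x_{n+1}$ and fix $x_1,\dots,x_n$. For $a\in R$ and $\psi\in G$, we have
$$\tau(a\psi(x_1))=\psi\,\tau(ax_1)\,\psi^{-1}\in\Gamma.$$
Since $\tau$ turns sums into products, $\tau(M)\subseteq\Gamma$. Conjugating by the swap of $x_1$ and $x_{n+1}$ shows that $\epsilon(h)\in G$ for every $h$ in
$$N=M\cap R[\hat x].$$
It therefore suffices to prove $N=R[\hat x]$.

Consider the $R$-algebra $S=\{g\in R[\hat x]:gN\subseteq N\}$. If $g\in R[\hat x]$ and $x_1g\in M$, then $g\in S$, because
$$gh=\epsilon(h)(x_1g)-x_1g\in M\qquad\text{for all }h\in N.$$

If $n\ge3$, the hypothesis gives $x_1x_2\in M$. Permuting variables gives $x_1x_j\in M$, and hence $x_j\in S$, for all $j\ge2$. Since $1\in N$, we get $N=R[\hat x]$.

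If $n=2$, each $c\in C$ satisfies $cx_2\in S$ or $cx_2^2\in S$. In either case $c^2x_2^2\in S$. No maximal ideal contains all these $c^2$, so $x_2^2\in S$. Since $1,x_2\in N$, we get $N=R[x_2]$. ∎

**Lemma 3.** *Let $R$ be a $k$-algebra, and let $f\in M$ satisfy the degree condition. Let $cx^\gamma$ be a term of $f$ with $\gamma_i\ge1$, and put $\delta=\gamma-e_i$. Then*
$$\gamma_i\binom{\delta_j}{r}\,c\,x_1x_2^r\in M\qquad\text{for all }j\text{ and all }0\le r\le\delta_j.$$

*Proof.* After permuting the variables of $f$, we may assume $i=1$ and $j\in\{1,2\}$. Introduce parameters $s,t_1,\dots,t_n,u_1,\dots,u_n$, and put
$$\ell_1=t_1+u_1x_2+sx_1,\qquad \ell_a=t_a+u_ax_a\quad(a\ge2),\qquad F=f(\ell_1,\dots,\ell_n).$$
Regard $F$ as a polynomial in the parameters, with coefficients in $R[x]$.

When the parameters take values in $k^*$, the substitution is an affine automorphism, so the value of $F$ lies in $M$. If $z$ is a parameter occurring in $\ell_a$, then $\ell_a^{d_a}$ is a polynomial of degree one in $z^{d_a}$. Hence $F$ is a polynomial of degree less than $\#k^*$ in $z^{d_a}$. Moreover, $z\mapsto z^{d_a}$ is injective on $k^*$. Lagrange interpolation, applied to one parameter at a time, therefore expresses each coefficient of $F$ as a $k$-linear combination of these values. So every coefficient of $F$ lies in $M$.

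Different terms of $f$ contribute different parameter monomials, since the total degree in the parameters of $\ell_a$ records the exponent of $x_a$. In the contribution of $cx^\gamma$, the coefficient of $s$ is
$$\gamma_1c\,x_1\,(t_1+u_1x_2)^{\delta_1}(t_2+u_2x_2)^{\delta_2}\prod_{a\ge3}(t_a+u_ax_a)^{\delta_a}.$$
Thus the coefficient of $s\,u_j^r\,t^{\delta-re_j}$ in $F$ is $\gamma_1\binom{\delta_j}{r}c\,x_1x_2^r$. ∎

**Proof of Theorem (2).** Let $cx^\gamma$ be a good term of some $f\in M$ satisfying the degree condition, and choose $i,j$ as in (G). If $p\nmid\delta_j$, put $r=1$. Otherwise (G) forces $n=p=2$ and $\delta_j\equiv2\pmod4$, and we put $r=2$. In both cases
$$p\nmid\gamma_i\binom{\delta_j}{r}. \tag{$*$}$$
This integer is therefore invertible in $k$, and Lemma 3 gives $c\in C$. So $C$ contains the generators of $J_\phi$, and Lemma 2 proves the first assertion.

If all $\phi(x_a)$ satisfy the degree condition, then $I_\phi\subseteq J_\phi$. The second assertion now follows from the first and from (1). ∎

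**Proof of Theorem (3).** We use $M_\phi\subseteq M$ and the stability of $M$ under $\mathrm{Aff}_n(R)$. By Lemma 2, it suffices to show $1\in C$. In cases (a) and (c), permute the variables. In case (b), use
$$2x_1x_2=(x_1+x_2)^2-x_1^2-x_2^2\in M.$$
In case (d), for every $a\in R$ the module $M$ contains
$$g_a=(x_1+ax_2)^3-x_1^3-a^3x_2^3=ax_1^2x_2+a^2x_1x_2^2.$$
Hence it contains $g_\xi+\xi g_1=\xi(\xi+1)x_1x_2^2$, and $\xi(\xi+1)$ is a unit. ∎

This completes the proof of the Theorem.

## 5. Two additions

### Rings that contain no field

**Proposition.** *Suppose $R$ contains an infinite set $U$ of units whose pairwise differences are units. Then $\phi\in\mathrm{GA}_n(R)$ is stably co-tame if and only if, for every maximal ideal $\mathfrak m$, some $\phi(x_a)$ has a nonzero good term modulo $\mathfrak m$. Here "good" refers to the characteristic of $R/\mathfrak m$.*

The hypothesis holds for every local ring with infinite residue field, including those of mixed characteristic.

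*Proof.* Necessity is Lemma 1. For sufficiency, note that the conclusion of Lemma 3 now holds for every $f\in M$. In its proof, take all $d_a=1$ and interpolate over $U$, where the denominators in Lagrange's formula are units of $R$.

Given $\mathfrak m$, choose a good term $cx^\gamma$ of some $\phi(x_a)$ with $c\notin\mathfrak m$. Choose $i,j,r$ as in $(*)$, with $p=\operatorname{char}R/\mathfrak m$. Then $\gamma_i\binom{\delta_j}{r}c$ lies in $C$ but not in $\mathfrak m$. So $C$ generates the unit ideal, and Lemma 2 applies. ∎

### The degree condition cannot be dropped

Section 6.3 of [K] reports that M. Kuroda found it hard to decide whether $\epsilon(x_2^5)$ is stably co-tame over $\mathbb F_3$. It is not.

To see this, consider the permutations induced on rational points, a viewpoint also used in [MW]. Since $a^5=a$ for all $a\in\mathbb F_3$, the automorphism $\epsilon(x_2^5)$ induces an affine permutation of $\mathbb F_3^{n+1}$. Hence so does every element of $\langle\mathrm{Aff}_{n+1}(\mathbb F_3),\epsilon(x_2^5)\rangle$. But $\epsilon(x_2^2)$ induces a non-affine permutation, so it is not in this group.

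Since $x_2^5$ is good for $p=3$, the condition $I_\phi=R$ alone does not imply stable co-tameness over a finite field.
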